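\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\S{\mathcal{S}}
\def\L{\mathcal{L}}
\def\F{\mathcal{F}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Phase Transitions in Freiser's mean-field model of biaxial nematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the Maier--Saupe model for molecules without an axis of
  symmetry. Freiser predicted in 1970 that on cooling it undergoes a
  first-order transition from an isotropic to a uniaxial state, and then
  a second-order transition to a biaxial state. We prove this for every
  biaxial molecule except the one halfway between a rod and a plate, for
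  which the two transitions merge into a single continuous one. We find
  all stable states and all biaxial stationary states at every
  temperature. We also give the asymptotics of the transition curves and
  an application to a lattice model in three dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

A fluid of anisotropic molecules can develop orientational order while the
positions of the molecules remain disordered. In the usual nematic phase
this order singles out one axis. Most molecules, however, are closer to
boards than to rods, and they may in principle align all three of their
axes. The resulting biaxial nematic phase was first observed in a
lyotropic mixture \cite{YS}. Deciding when it appears, and through which
sequence of transitions, is a basic problem in the theory of liquid
crystals.

The standard mean-field description of axially symmetric molecules is the
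Maier--Saupe model. Its equilibria were classified in
\cite{FS,LZZ,ZWFW}; see also the survey \cite{WZZ}. All of them are
isotropic or uniaxial. This reduces the problem to one scalar equation,
and there is a single transition, which is of first order.

Freiser \cite{Freiser} extended the model to molecules without axial
symmetry. He predicted that the first-order transition is then followed,
at a lower temperature, by a second-order transition to a biaxial phase.
His model, also called the dispersion or geometric mean model, has been
studied by expansions and numerical computation \cite{LZNS,BMS}, and its
lattice version by simulation \cite{LR,Biscarini}. The accepted picture is
that the two transition curves meet at one point, the Landau point, where
the isotropic phase passes directly to the biaxial one. This picture does
not follow from symmetry alone. Within the more general quadratic
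interactions of Straley \cite{Straley}, computations show tricritical
points and direct first-order transitions to the biaxial phase
\cite{SVD}.

Much less has been proved. Xu and Zhang \cite{XZ} showed, under conditions
on the coefficients of a quadratic interaction, that the order tensors of
a stationary state have a common eigenframe. Chillingworth \cite{Ch}
analysed the bifurcations near the isotropic state. We refer to
\cite[Section 3.4]{LX} for a summary of what is known about the stationary
states. To the best of our knowledge, the number of biaxial states, their
stability and the global phase diagram of Freiser's model have remained
open. The difficulty is that the self-consistency condition is now a
system of two equations, whose coefficients are integrals over $SO(3)$
with no elementary expression.

Let us describe the model. Let $\S$ be the five-dimensional space of
traceless symmetric $3\times3$ matrices, with
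$\langle A,B\rangle=\tr(AB)$. A molecule carries a fixed tensor $q\in\S$
with $|q|=1$, which becomes $Q_R=RqR^T$ in the orientation $R\in SO(3)$.
The density $f(t,R)$ of orientations, with respect to normalized Haar
measure, satisfies
\begin{equation}\label{eq:main}
  \partial_t f=\nabla_R\cdot\big(D\nabla_R f-f\,\nabla_R\langle M_f,Q_R\rangle\big),
  \qquad M_f=\int Q_R\,f\,dR .
\end{equation}
Here $D>0$ is the temperature and $M_f$ is the order tensor. The only
other parameter is the shape of the molecule,
\[
  v=\sqrt6\,\tr q^3\in[-1,1].
\]
The equation is unchanged by $q\mapsto-q$, so we take $v\ge0$. The value
$v=1$ gives the Maier--Saupe model, and $v=0$ is the shape halfway between
a rod and a plate. In terms of the parameter $\lambda$ of the physical
literature, $v=(1-6\lambda^2)(1+2\lambda^2)^{-3/2}$.

In this work we establish the phase diagram of \eqref{eq:main} for all $v$
and $D$. The main step is to show that the biaxial stationary states form
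a single branch which never turns back in temperature. We use the two
polynomial invariants of the order tensor as coordinates and obtain sign
conditions on the Hessian of the free energy. At a turning point, these
conditions and rotational invariance would give the equilibrium measure
fourth moments that violate the Cauchy--Schwarz inequality. No numerical
computation is used.

Section \ref{S:stationary} contains the reduction to finite dimensions,
the main theorem and its proof. In Section \ref{S:further} we study the
ends of the transition curves and the lattice model. Section
\ref{S:conclusion} lists some remaining questions, and Appendix
\ref{S:appendix} contains an elementary comparison lemma.

\section{Phase Transitions: Classification of the Stable States}
\label{S:stationary}

Equation \eqref{eq:main} is the gradient flow of the free energy
\[
  \F[f]=D\int f\log f\,dR-\frac12|M_f|^2 .
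\]
We call a stationary probability density \emph{stable} if it is a local
minimizer of $\F$ in $L^1$. We call it \emph{isotropic}, \emph{uniaxial}
or \emph{biaxial} according as $M_f$ has one, two or three distinct
eigenvalues.

The reduction of the stationary problem to an equation for the order
parameter is standard; see \cite{FS,LZZ} for rods and \cite{BCCD} for a
flocking model. For $W\in\S$ put
\[
  Z(W)=\int e^{\langle W,Q_R\rangle}dR,\qquad L=\log Z,\qquad
  f_W=\frac{e^{\langle W,Q_R\rangle}}{Z(W)},\qquad
  \Psi(W)=\frac D2|W|^2-L(W).
\]
The dissipation of $\F$ vanishes exactly when
$D\log f-\langle M_f,Q_R\rangle$ is constant. Since $M_{f_W}=\nabla L(W)$,
the stationary solutions are the $f_W$ with $\nabla\Psi(W)=0$, and their
order tensor is $DW$. Moreover, for all $f$ and $W$,
\[
  \F[f]=D\int f\log\frac f{f_W}\,dR+D\Psi(W)-\frac12|M_f-DW|^2 .
\]
Hence $\F[f]\ge D\Psi(M_f/D)$ and $\F[f_W]\le D\Psi(W)$, with equality at
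stationary solutions. It follows that a stationary $f_W$ is stable if and
only if $W$ is a local minimizer of $\Psi$, and that the global minimizers
correspond in the same way. Global minimizers exist because $L(W)\le|W|$.

The function $\Psi$ depends on $W$ only through the invariants
\[
  p=\tr W^2=r^2,\qquad c=\sqrt6\,\tr W^3=r^3u,\qquad u\in[-1,1].
\]
Let $T(y)=4y^3-3y$, and for $s\in[-1,1]$ let $y_1(s)\ge y_2(s)\ge y_3(s)$
be the roots of $T(y)=s$. They satisfy $\sum y_k=0$ and $\sum y_k^2=3/2$.
The eigenvalues of $W$ are $\sqrt{2/3}\,r\,y_k(u)$, so a nonzero $W$ is
uniaxial if $u=\pm1$ and biaxial otherwise.

We can now state our main result.

\begin{thm}{\bf (Phase Diagram)}\label{main}
  Let $0<v<1$. There are numbers, depending on $v$,
  \[
    0<D_B<\tfrac15<D_I<D_S
  \]
  such that the following holds, states being counted up to rotation.
  \begin{enumerate}
  \item Equation \eqref{eq:main} has exactly one biaxial stationary
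    solution if $D<D_B$, and none if $D\ge D_B$. It depends analytically
    on $D$.
  \item The stable stationary solutions are exactly the isotropic one for
    $D>1/5$, one uniaxial solution, with $u=1$, for $D_B\le D<D_S$, and
    the biaxial one for $D<D_B$.
  \item The global minimizers of $\F$ are exactly the isotropic solution
    for $D\ge D_I$, the stable uniaxial solution for $D_B\le D\le D_I$,
    and the biaxial solution for $D<D_B$.
  \item The order tensor of the minimizer jumps at $D_I$ and is continuous
    at $D_B$. As $D\uparrow D_B$, the gap between its two lowest
    eigenvalues is asymptotic to $C\sqrt{D_B-D}$ with $C>0$.
  \end{enumerate}
  If $v=0$, statement 1 holds with $D_B=1/5$, and there is exactly one
  stable solution for each $D$. It is isotropic for $D\ge1/5$. For $D<1/5$
  it is biaxial with $u=0$, and $|M_f|^2\sim7(\frac15-D)$ as
  $D\uparrow1/5$.
\end{thm}

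In particular there is no tricritical point, no re-entrance and no
transition inside the biaxial phase. The uniaxial phase separates the
other two for every $v>0$, since its range always contains $D=1/5$.

We first express $Z$ through the partition function of a rod and study the
latter. We then treat the uniaxial and the biaxial branch, and finally
compare their free energies.

\subsection{The Partition Function}

Let $d\omega$ be the normalized measure on $S^2$, and define
\[
  G(r,s)=\int_{S^2}\exp\Big(r\sum_ky_k(s)\,\omega_k^2\Big)d\omega .
\]
This is $Z$ at $u=s$ when $v=1$, because in that case
$Q_R=\sqrt{3/2}\,(\omega\otimes\omega-I/3)$. The function $Z$ is a
generalized Bessel function of dihedral type. The product formula below
and the Laplace transform \eqref{eq:laplace} are known in that setting;
see \cite{Demni,CDL,DD}. We include the short derivations.

\begin{lem}[Product formula]\label{lem:product}
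  With $b=(1-u^2)(1-v^2)$ and $s_\psi=uv+\sqrt b\,\cos\psi$,
  \begin{equation}\label{eq:product}
    Z=\frac1\pi\int_0^\pi G(r,s_\psi)\,d\psi .
  \end{equation}
\end{lem}

\begin{proof}
  On the unit sphere $S^4$ of $\S$ we have the Funk--Hecke expansion
  $e^{r\langle x,y\rangle}=\sum_n\mu_n(r)\Pi_n(x,y)$, where $\Pi_n$ is the
  reproducing kernel of the spherical harmonics of degree $n$. Averaging
  over $SO(3)$ replaces $\Pi_n$ by the kernel of the invariant harmonics
  of degree $n$.

  The invariant polynomials of degree at most $n$ restrict on $S^4$ to the
  polynomials in $u$ of degree at most $n/3$. Moreover $u=\cos3\theta$ is
  uniformly distributed, since Weyl's density $\prod_{i<j}|y_i-y_j|$ is
  proportional to $\sin3\theta$. So the invariant harmonics are the
  Legendre polynomials $P_j(u)$, of degree $3j$, and
  \[
    Z=\sum_j(2j+1)\mu_{3j}(r)P_j(u)P_j(v).
  \]
  Taking $v=1$ gives the expansion of $G$. We conclude by the classical
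  formula $P_j(u)P_j(v)=\frac1\pi\int_0^\pi P_j(s_\psi)\,d\psi$.
\end{proof}

Evaluating $\int_{\R^3}\exp(-\sum(z-y_k)x_k^2)\,dx$ in polar coordinates
gives, for $z>1$,
\begin{equation}\label{eq:laplace}
  \int_0^\infty e^{-zr}r^{1/2}G(r,s)\,dr=\sqrt\pi\,(T(z)-s)^{-1/2}.
\end{equation}
Expanding in powers of $1/z$ we find $G(r,s)=g(r^2,r^3s)$, where $g$ is
the entire function
\begin{equation}\label{eq:series}
  g(p,c)=\sum_{i,j\ge0}\frac{(1/2)_{i+j}}{i!\,j!\,(3/2)_{2i+3j}}
  \Big(\frac{3p}4\Big)^i\Big(\frac c4\Big)^j
\end{equation}
and $(a)_n$ is the rising factorial. Since
$r^3s_\psi=vc+\sqrt{(1-v^2)(p^3-c^2)}\cos\psi$ and odd powers of
$\cos\psi$ have zero mean, $Z$ is an entire function of $(p,c)$. The first
terms give, uniformly in $u$ and $v$,
\begin{equation}\label{eq:taylor}
  L=\frac{r^2}{10}+\frac{uv\,r^3}{105}-\frac{r^4}{700}+O(r^5).
\end{equation}

We write $G_n=\partial_s^nG$ and $h_n=r^{1/2}G_n$, and a prime denotes
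$\partial_r$. The Laplace transform of $h_n$ is
$\hat h_n=\sqrt\pi\,(1/2)_n(T(z)-s)^{-n-1/2}$. The same Gaussian integral,
with the weight $(x_1x_2x_3)^{2n}$, then shows that
\begin{equation}\label{eq:Gn}
  G_n=C_n\,r^{3n}\int_{S^2}(\omega_1\omega_2\omega_3)^{2n}
  \exp\Big(r\sum_ky_k(s)\,\omega_k^2\Big)d\omega>0
\end{equation}
for $r>0$, with constants $C_n>0$. We shall also use the identities
\begin{gather}
  12h_{n+1}''-3h_{n+1}=r\,h_n,\qquad h_{n+1}(0)=h_{n+1}'(0)=0,
  \label{eq:ladder}\\
  \Gamma(r,s):=(\partial_pg)(r^2,r^3s)=3r^{-5/2}h_1',
  \label{eq:Gamma}\\
  \L G=0,\qquad
  \L w:=4w'''+\frac{12}rw''+\Big(\frac3{r^2}-3\Big)w'-\Big(\frac3r+s\Big)w .
  \label{eq:ode}
\end{gather}
The first is the relation $-\partial_z\hat h_n=(12z^2-3)\hat h_{n+1}$, and
the second is checked term by term in \eqref{eq:series}. The third follows
from $(T(z)-s)\partial_z\hat h_0+(6z^2-\frac32)\hat h_0=0$, because
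\begin{equation}\label{eq:conj}
  r^{3/2}\L w=\Big[r\big(T(\partial_r)-s\big)+6\partial_r^2-\tfrac32\Big](r^{1/2}w).
\end{equation}

The next lemma is an instance of P\'olya's generalization of Rolle's
theorem \cite{Polya}, adapted to the singular endpoint $r=0$.

\begin{lem}[Counting zeros]\label{lem:rolle}
  Fix $s\in[-1,1]$, let $w$ be a real entire function of $r$, and put
  $Y=(w/G)'$. Then $Y$ has at most as many zeros in $(0,\infty)$ as
  $\L w$, counted with multiplicity. If $\L w>0$ on $(0,\infty)$, then
  $Y>0$ there.
\end{lem}

\begin{proof}
  Define
  \[
    K(r)=r^{-1/2}\int_{-\infty}^{y_3(s)}e^{ry}(s-T(y))^{-1/2}dy
    \quad(s<1),\qquad K(r)=r^{-1/2}e^{-r/2}\quad(s=1).
  \]
  Then $\L K=0$ by \eqref{eq:conj}; for $s<1$ the resulting integrand is
  the $y$-derivative of $-e^{ry}(s-T(y))^{1/2}$. The function $K$ is
  positive and decreasing, as $y_3<0$. The function $G$ is positive and
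  increasing, as it is convex with $G'(0)=0$. Hence
  $\varphi=-(K/G)'>0$. As $r\to0$, the product $r^{3/2}\varphi$ has a
  positive limit and $\varphi'=O(r^{-5/2})$.

  Since $\L G=0$, we have $\L w/G=4Y''+12(G'/G+1/r)Y'+e(r)Y$ for a
  function $e$ independent of $w$. The function $\varphi$ solves the
  corresponding homogeneous equation. Therefore
  \[
    \Big(r^3G^3\varphi^2\,(Y/\varphi)'\Big)'=\tfrac14r^3G^2\varphi\,\L w .
  \]
  Both $Y/\varphi$ and
  $r^3G^3\varphi^2(Y/\varphi)'=r^3G^3(Y'\varphi-Y\varphi')$ tend to zero
  as $r\to0$. Applying Rolle's theorem twice gives the first claim, and
  integrating twice gives the second.
\end{proof}

\begin{lem}[Monotone ratios]\label{lem:ratios}
  Let $x_n=G_{n+1}/G_n=\partial_s\log G_n$. For all $n\ge0$, $r>0$ and
  $s\in[-1,1]$ we have $h_{n+1}'>0$ and
  \[
    x_n'>0,\qquad x_{n+1}<x_n,\qquad \frac{h_{n+2}'}{h_{n+1}'}<x_n .
  \]
  Moreover, for fixed $s$, the ratio $x_1$ increases from $0$ to $\infty$
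  with $r$.
\end{lem}

\begin{proof}
  Differentiating \eqref{eq:ode} in $s$ gives $\L G_1=G>0$, so $x_0'>0$ by
  Lemma \ref{lem:rolle}. Assume now that $x_n'>0$. By \eqref{eq:ladder},
  \[
    h_{n+1}(r)=\frac16\int_0^r\sinh\Big(\frac{r-t}2\Big)\,t\,h_n(t)\,dt,\qquad
    h_{n+1}'(r)=\frac1{12}\int_0^r\cosh\Big(\frac{r-t}2\Big)\,t\,h_n(t)\,dt .
  \]
  The same formulas give $h_{n+2}$ and $h_{n+2}'$ when $h_n$ is replaced
  by $h_{n+1}=x_nh_n$. Thus $x_{n+1}(r)$ and $h_{n+2}'(r)/h_{n+1}'(r)$ are
  weighted averages of $x_n$ over $(0,r)$, and both are smaller than
  $x_n(r)$. Using \eqref{eq:ladder} again,
  \[
    \big(h_{n+1}^2x_{n+1}'\big)'=h_{n+1}h_{n+2}''-h_{n+2}h_{n+1}''
    =\frac r{12}\,h_nh_{n+1}(x_n-x_{n+1})>0 .
  \]
  As $h_{n+1}^2x_{n+1}'$ vanishes at $r=0$, we get $x_{n+1}'>0$, which
  closes the induction.

  Finally, \eqref{eq:series} and \eqref{eq:ladder} give
  \begin{equation}\label{eq:x1}
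    x_1=\frac{r^3}{429}+O(r^5)\quad(r\to0),\qquad
    x_1=\frac r{12h_2''/h_2-3},
  \end{equation}
  and $h_2''/h_2$ is bounded for $r\ge1$ by \eqref{eq:Gn}.
\end{proof}

\subsection{Uniaxial Case: A Single Fold}

If $W$ is uniaxial then $\nabla L(W)$ is a multiple of $W$, by symmetry.
For $u=1$, formula \eqref{eq:product} gives $Z=G(r,v)$. Such a $W$ is
therefore stationary if and only if
\[
  D=\tau(r):=\frac{G'(r,v)}{r\,G(r,v)} .
\]

\begin{lem}\label{lem:fold}
  Let $v>0$. There is $r_S>0$ such that $\tau'>0$ on $(0,r_S)$ and
  $\tau'<0$ on $(r_S,\infty)$. Moreover $\tau(0)=1/5$ and $\tau(r)\to0$ as
  $r\to\infty$.
\end{lem}

\begin{proof}
  We have $0<\tau\le1/r$, and by \eqref{eq:taylor},
  \begin{equation}\label{eq:tau}
    \tau(r)=\frac15+\frac{vr}{35}-\frac{r^2}{175}+O(r^3).
  \end{equation}
  So $\tau$ attains a maximum $D_S>1/5$ at some $r_S>0$. Apply Lemma
  \ref{lem:rolle} with $s=v$ and $w=e^{Dr^2/2}$. Here
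  $Y=r(D-\tau)w/G$, and
  \[
    -\frac rw\,\L w=(3-15D)+vr+3D(1-8D)r^2-4D^3r^4 .
  \]
  By Descartes' rule of signs, the equation $\tau(r)=D$ has at most two
  positive solutions if $D>1/5$, and at most one if $D\le1/5$, counted
  with multiplicity.

  The value $D_S$ is taken at $r_S$ with multiplicity at least two. Each
  value in $(1/5,D_S)$ is taken on both sides of $r_S$, and each value in
  $(0,1/5]$ is taken to the right of $r_S$. This exhausts the count, so
  $\tau'$ vanishes only at $r_S$.
\end{proof}

\subsection{Biaxial Case: A Single Branch}

From now on $0\le v<1$. Subscripts $r,u$ denote derivatives in the
variables $(r,u)$, and subscripts $p,c$ denote derivatives in the
variables $(p,c)$. In particular $Z_u=r^3Z_c$. A biaxial $W$ is stationary
if and only if
\begin{equation}\label{eq:system}
  Z_c=0,\qquad D=2L_p .
\end{equation}
The first equation does not involve $D$, and we begin with it.

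\paragraph{Averages over the circle.}
For a smooth function $F$ of $s\in[-1,1]$ and $m\ge0$, let
\[
  J_m[F]=\frac1{(2m-1)!!\,\pi}\int_0^\pi F(s_\psi)\sin^{2m}\psi\,d\psi,
  \qquad
  \rho_m[F]=\frac{J_{m+1}[F_s]}{J_m[F]}\quad\text{if }F>0,
\]
with $(-1)!!=1$. An integration by parts shows that, for $b>0$, the number
$\sqrt b\,\rho_m[F]$ is the mean of $\cos\psi$ under the probability
measure proportional to $F(s_\psi)\sin^{2m}\psi\,d\psi$. For $b=0$ we have
$\rho_m[F]=(\partial_s\log F)(uv)/(2m+2)$. The same integration by parts
gives $\partial_bJ_m[F]=\frac12J_{m+1}[F_{ss}]$ at fixed $uv$. Hence, if
$F_s>0$,
\begin{equation}\label{eq:du}
  \partial_uJ_m[F]=J_m[F_s]\,\big(v-u(1-v^2)\rho_m[F_s]\big).
\end{equation}

We need two comparison properties:
\begin{enumerate}
\item[(a)] if $\partial_s\log\tilde F<\partial_s\log F$ on $[-1,1]$, then
  $\rho_m[\tilde F]<\rho_m[F]$;
\item[(b)] if $F$ is positive and increasing, then $\rho_1[F]\le\rho_0[F]$.
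\end{enumerate}
Both are clear for $b=0$. For $b>0$, property (a) holds because
multiplying a measure by a strictly decreasing function of $\cos\psi$
lowers the mean of $\cos\psi$. Property (b) says that
$\Cov(\cos\psi,\cos^2\psi)\ge0$ under the measure with $m=0$. This holds
because the conditional mean of $\cos\psi$ given $|\cos\psi|=t$ is
\[
  t\,\frac{F(uv+t\sqrt b)-F(uv-t\sqrt b)}{F(uv+t\sqrt b)+F(uv-t\sqrt b)},
\]
which increases with $t$.

\begin{lem}[Signs of the Hessian]\label{lem:signs}
  Let $r>0$ and $u\in[-1,1]$, and suppose that $Z_u=0$. If $v>0$, then
  $u>0$ and
  \begin{equation}\label{eq:signs}
    0<2L_{pc}<-3ru\,L_{cc}.
  \end{equation}
  If $v=0$, then $u=0$, $L_{pc}=0$ and $L_{cc}<0$.
\end{lem}

\begin{proof}
  By \eqref{eq:product} and \eqref{eq:du},
  \begin{equation}\label{eq:Zu}
    Z_u=J_0[G_1]\,\big(v-u(1-v^2)\rho_0[G_1]\big),
  \end{equation}
  and $\rho_0[G_1]>0$. This settles the case $v=0$, and shows that $u>0$
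  if $v>0$.

  Let $v>0$. We claim that $\partial_r\rho_0[G_1]>0$. For $b=0$ this
  derivative is $x_1'/2$. For $b>0$ it is
  $b^{-1/2}\Cov(\cos\psi,\partial_r\log G_1)$, and
  $\partial_s\partial_r\log G_1=x_1'>0$ by Lemma \ref{lem:ratios}. Hence,
  at a zero of $Z_u$,
  \begin{equation}\label{eq:Zru}
    0>Z_{ru}=r^4\,(2Z_{pc}+3ruZ_{cc}).
  \end{equation}

  Next we differentiate \eqref{eq:product} in $p$ at fixed $c$. Since
  $r^6b=(1-v^2)(p^3-c^2)$, we get
  \[
    Z_p=J_0[\Gamma]+\frac{3(1-v^2)}{2r^2}J_1[G_2].
  \]
  By \eqref{eq:Gamma}, $\Gamma_s=3r^{-5/2}h_2'>0$. We apply \eqref{eq:du}
  and substitute $v=u(1-v^2)\rho_0[G_1]$ to obtain
  \[
    \frac{r^3Z_{pc}}{u(1-v^2)}
    =J_0[\Gamma_s]\big(\rho_0[G_1]-\rho_0[\Gamma_s]\big)
    +\frac{3(1-v^2)}{2r^2}J_1[G_3]\big(\rho_0[G_1]-\rho_1[G_3]\big).
  \]
  Lemma \ref{lem:ratios} gives $\partial_s\log\Gamma_s=h_3'/h_2'<x_1$ and
  $\partial_s\log G_3=x_3<x_1$. By (a) and (b),
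  \[
    \rho_0[\Gamma_s]<\rho_0[G_1],\qquad
    \rho_1[G_3]<\rho_1[G_1]\le\rho_0[G_1].
  \]
  So $Z_{pc}>0$. Together with \eqref{eq:Zru} this proves
  \eqref{eq:signs}, because $L_{pc}=Z_{pc}/Z$ and $L_{cc}=Z_{cc}/Z$ where
  $Z_c=0$.
\end{proof}

\paragraph{The branch.}
Lemma \ref{lem:signs} shows that $Z_{uu}<0$ at every zero of $Z_u$. For
each $r$ there is therefore at most one zero in $[-1,1]$, and it is the
maximum point of $Z(r,\cdot)$. By \eqref{eq:Zu} we have $Z_u(r,-1)>0$,
while $Z_u(r,1)$ has the sign of $2v-(1-v^2)x_1(r,v)$.

For $v>0$, Lemma \ref{lem:ratios} gives a unique $r_B>0$ with
\begin{equation}\label{eq:rB}
  x_1(r_B,v)=\frac{2v}{1-v^2}.
\end{equation}
If $r<r_B$, then $Z_u>0$ on $[-1,1]$. If $r\ge r_B$, then $Z_u$ has
exactly one zero $u(r)$, with $u(r_B)=1$ and $0<u(r)<1$ for $r>r_B$. By
the implicit function theorem and \eqref{eq:Zru}, the function $u(r)$ is
analytic on $[r_B,\infty)$, endpoint included, and $u'(r)<0$. For $v=0$ we
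put $r_B=0$, and the zero is $u(r)=0$ for all $r>0$.

We call the curve $u=u(r)$ the \emph{branch}. It includes the endpoint
$(r_B,1)$ when $v>0$. By \eqref{eq:system}, its point of radius $r$ is
stationary at the temperature
\[
  \sigma(r):=2L_p=\frac{L_r}r\le\frac1r .
\]
Differentiating along $L_c=0$ gives
\begin{equation}\label{eq:sigma}
  \sigma'(r)=4r\,\frac{L_{pp}L_{cc}-L_{pc}^2}{L_{cc}} .
\end{equation}

\subsection{Absence of Turning Points}

We now show that the numerator in \eqref{eq:sigma} never vanishes. We
first prepare two inequalities.

\paragraph{Comparison with the sphere.}
Let $Z_0(r)$ be the mean of $e^{r\langle x,y\rangle}$ over $y\in S^4$,
where $|x|=1$, and put $\Lambda_0(r)=rZ_0'(r)/Z_0(r)$. Since $|Q_R|=1$,
both $Z$ and $Z_0(|W|)$ solve $\Delta Z=Z$ on $\S$. Their quotient $\zeta$
satisfies $\nabla\cdot(Z_0^2\nabla\zeta)=0$, and hence the maximum
principle. A point of the branch maximizes $\zeta$ on the sphere $|W|=r$,
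and therefore on the ball. So $\zeta_r\ge0$ there, that is,
\begin{equation}\label{eq:lower}
  r^2\sigma(r)\ge\Lambda_0(r)>0 .
\end{equation}
We use this bound through the following lemma, proved in Appendix
\ref{S:appendix}.

\begin{lem}\label{lem:sphere}
  Let $r>0$, $\Lambda\ge\Lambda_0(r)$ and $\beta=5+\Lambda-r^2/\Lambda$.
  Then $\beta>0$. If also $\beta\le1$, then
  $\beta(5-2\beta)>\Lambda(1-\beta)$.
\end{lem}

\paragraph{A fourth moment inequality.}
The second inequality uses only the fact that $L$ is a cumulant generating
function.

\begin{lem}\label{lem:moment}
  Let $W,\eta,E_1,\dots,E_n\in\S$. Suppose that for some
  $\ell,\gamma\in\R$ and $a\in\R^n\setminus\{0\}$,
  \begin{equation}\label{eq:expansion}
    L\Big(W+t\eta+\sum X_kE_k\Big)=L(W)+\ell t+\frac D2(t^2+|X|^2)
    -\frac12\Big(\gamma t+\frac12\sum a_kX_k^2\Big)^2+O(\epsilon^5)
  \end{equation}
  as $\epsilon=|t|^{1/2}+|X|\to0$. Then $\gamma^2\le D$ and
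  \begin{equation}\label{eq:moment}
    |a|^2\Big(\gamma^2+\big(1+\tfrac2n\big)(D-\gamma^2)\Big)\le2D^2(D-\gamma^2).
  \end{equation}
\end{lem}

\begin{proof}
  Consider $V_0=\langle\eta,Q_R\rangle$ and $V_k=\langle E_k,Q_R\rangle$
  under the measure $f_W\,dR$. We read off their cumulants from
  \eqref{eq:expansion}. First, $\Var V_0=D-\gamma^2$. For $j,k\ge1$, the
  $V_k$ are centred and uncorrelated with variance $D$, and
  \[
    \Cov(V_0,V_k^2)=-\gamma a_k,\qquad
    \Cov(V_j^2,V_k^2)=2(D^2-a_k^2)\delta_{jk}-a_ja_k .
  \]
  For $U=\sum a_kV_k^2$ this gives $\Cov(V_0,U)=-\gamma|a|^2$ and
  \[
    \Var U=2D^2|a|^2-|a|^4-2\sum a_k^4\le2D^2|a|^2-\big(1+\tfrac2n\big)|a|^4 .
  \]
  Now \eqref{eq:moment} follows from
  $\Cov(V_0,U)^2\le\Var V_0\,\Var U$.
\end{proof}

\paragraph{Variation of the invariants.}
Let $W$ be a diagonal point of the branch, with entries
$\sqrt{2/3}\,ry_k$, and let $D=\sigma(r)$. On $\S$ we have $\nabla p=2W$
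and $\nabla c=3\sqrt6\,(W^2-pI/3)$. Using $\tr W^4=p^2/2$, we find
\begin{equation}\label{eq:grads}
  |\nabla p|^2=4r^2,\qquad\langle\nabla p,\nabla c\rangle=6r^3u,\qquad
  |\nabla c|^2=9r^4 .
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$ let
$E_k=(e_i\otimes e_j+e_j\otimes e_i)/\sqrt2$, and let $\eta\in\S$ be
diagonal with $|\eta|=1$. Adding $t\eta+\sum X_kE_k$ to $W$ changes the
invariants by
\begin{equation}\label{eq:delta}
  \delta p=t\langle\nabla p,\eta\rangle+t^2+|X|^2,\qquad
  \delta c=t\langle\nabla c,\eta\rangle-3r\sum y_kX_k^2+O(\epsilon^3).
\end{equation}
Both changes are $O(\epsilon^2)$. Let $\mathcal H$ be the Hessian form of
$L$ in the variables $(p,c)$. Since $L_p=D/2$ and $L_c=0$, the change in
$L$ is
\begin{equation}\label{eq:deltaL}
  \frac D2\,\delta p+\frac12\mathcal H(\delta p,\delta c)+O(\epsilon^6).
\end{equation}
Thus the fourth moments of the off-diagonal entries of $Q_R$ are
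determined by $\mathcal H$.

\begin{prop}\label{prop:nondeg}
  The form $\mathcal H$ is negative definite and $\sigma'<0$ at every
  point of the branch.
\end{prop}

\begin{proof}
  Suppose that $\mathcal H$ is degenerate at some point. By Lemma
  \ref{lem:signs} we can then write $\mathcal H=-(\delta\xi)^2$, where
  \[
    \xi=\kappa\Big(c-\frac{3r\alpha}2\,p\Big),\qquad\kappa>0,\quad
    0\le\alpha\le u,
  \]
  and $r,\kappa,\alpha$ are frozen at the point under consideration. Put
  $\gamma=|\nabla\xi|$. By \eqref{eq:grads},
  \begin{equation}\label{eq:gamma}
    \gamma^2=9\kappa^2r^4(1-2\alpha u+\alpha^2)\le9\kappa^2r^4 .
  \end{equation}

  The Hessian of $L$ on $\S$ is
  $D\,\mathrm{Id}-\nabla\xi\otimes\nabla\xi$, and $\nabla L=DW$. The
  equation $\Delta L+|\nabla L|^2=1$ therefore reads
  $5D-\gamma^2+D^2r^2=1$. With $\Lambda=Dr^2$ and $\beta=\gamma^2/D$, it
  becomes
  \begin{equation}\label{eq:trace}
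    \beta=5+\Lambda-\frac1D=5+\Lambda-\frac{r^2}\Lambda .
  \end{equation}
  By \eqref{eq:lower} and Lemma \ref{lem:sphere} we have $\beta>0$, so
  $\gamma>0$.

  Take $\eta=\nabla\xi/\gamma$, which is diagonal. By \eqref{eq:delta} and
  \eqref{eq:deltaL}, the expansion \eqref{eq:expansion} holds with $n=3$
  and $a_k=-3\kappa r(2y_k+\alpha)$. Using \eqref{eq:gamma},
  \[
    |a|^2=9\kappa^2r^2(6+3\alpha^2)\ge\frac{6\gamma^2}{r^2}.
  \]
  Lemma \ref{lem:moment} now gives $\beta\le1$ and
  $\beta(5-2\beta)\le\Lambda(1-\beta)$. This contradicts Lemma
  \ref{lem:sphere}.

  So $\mathcal H$ is nondegenerate, and by \eqref{eq:sigma} the derivative
  $\sigma'$ has a constant sign on the branch. As $0<\sigma\le1/r$, this
  sign is negative. Since $L_{cc}<0$, formula \eqref{eq:sigma} then shows
  that $\mathcal H$ is negative definite.
\end{proof}

The same moment inequality locates the endpoint of the branch.

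\begin{lem}\label{lem:DB}
  If $v>0$, then $D_B:=\sigma(r_B)=\tau(r_B)$ is smaller than $1/5$.
\end{lem}

\begin{proof}
  At the endpoint we have $(y_1,y_2,y_3)=(1,-\frac12,-\frac12)$ and
  $\nabla c=\frac{3r}2\nabla p$. Let $\eta=W/r$ and
  $\gamma^2=-\mathcal H(2r,3r^2)$, which is positive by Proposition
  \ref{prop:nondeg}. The Hessian of $L$ on $\S$ is
  $D\,\mathrm{Id}-\gamma^2\eta\otimes\eta$, so \eqref{eq:trace} holds
  again, with $D=D_B$ and $\beta=\gamma^2/D>0$.

  Now perturb $W$ by $t\eta+XE_3$. By \eqref{eq:delta},
  \[
    (\delta p,\delta c)=\Big(t+\frac{X^2}{2r}\Big)(2r,3r^2)+O(\epsilon^3).
  \]
  Thus \eqref{eq:expansion} holds with $n=1$ and $a=\gamma/r$. Lemma
  \ref{lem:moment} gives $\beta\le1$ and
  \[
    \beta(3-2\beta)\le2\Lambda(1-\beta)<\Lambda(3-2\beta).
  \]
  Hence $\beta<\Lambda$, which by \eqref{eq:trace} means $D_B<1/5$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

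The map $W\mapsto(r,u)$ from $\S\setminus\{0\}$ onto
$(0,\infty)\times[-1,1]$ is continuous and open. Local minimality can
therefore be tested in these variables. Let first $0<v<1$.

\paragraph{Biaxial states.}
By Proposition \ref{prop:nondeg}, $\sigma$ is a decreasing analytic
diffeomorphism of $(r_B,\infty)$ onto $(0,D_B)$. This proves statement 1.
At each point of the branch, and for $D=\sigma(r)$, the function
$\Psi=Dp/2-L$ of $(p,c)$ has a critical point with positive definite
Hessian $-\mathcal H$. So all these states are stable, including the
uniaxial endpoint.

\paragraph{Isotropic and uniaxial states.}
By \eqref{eq:taylor}, $W=0$ is stable if and only if $D>1/5$. A stationary
state with $u=-1$ is never stable, since $Z_u(r,-1)>0$.

Consider a stationary state with $u=1$, so that $D=\tau(r)$. Along $u=1$
we have $\Psi_r=r(D-\tau)$. Lemmas \ref{lem:fold} and \ref{lem:DB} give
$r_S<r_B$, and there are three cases.
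\begin{itemize}
\item If $r\le r_S$, a small decrease of $r$ lowers $\Psi$, so the state
  is unstable.
\item If $r>r_B$, then $Z_u(r,1)<0$. A small decrease of $u$ lowers
  $\Psi$, so the state is unstable.
\item If $r_S<r<r_B$, then $\Psi_u<0$ near $(r,1)$ and $\Psi(\cdot,1)$ has
  a local minimum at $r$, so the state is stable.
\end{itemize}
The case $r=r_B$ was treated above. Since $\tau$ maps $(r_S,r_B]$
bijectively onto $[D_B,D_S)$, statement 2 follows.

\paragraph{Global minimizers.}
For $D\le1/5$ and for $D\ge D_S$ there is only one stable state, and it
must be the global minimizer. For $1/5\le D<D_S$, let $\Psi_*(D)$ be the
value of $\Psi$ at the stable uniaxial state. Then
$d\Psi_*/dD=r^2/2>0$. We have $\Psi_*(1/5)<0=\Psi(0)$, because the
isotropic state is unstable at $D=1/5$. On the other hand,
\[
  \lim_{D\uparrow D_S}\Psi_*(D)=\int_0^{r_S}r\,(D_S-\tau(r))\,dr>0 .
\]
So $\Psi_*$ has a unique zero $D_I\in(1/5,D_S)$, and statement 3 follows.

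\paragraph{Order of the transitions.}
At $D_I$ the uniaxial minimizer has $r>r_S$, so the order tensor jumps. At
$D_B$ the branch meets the stable uniaxial state. Since $u'(r_B)<0$ and
$\sigma'(r_B)<0$, the quotient $(1-u)/(D_B-D)$ has a positive limit as
$D\uparrow D_B$. With $u=\cos3\theta$ we have $y_2-y_3=\sqrt3\sin\theta$,
and statement 4 follows.

\paragraph{The Landau point.}
Let $v=0$. All uniaxial stationary states are unstable, since
$Z_u(r,-1)>0>Z_u(r,1)$. On the branch $u=0$, \eqref{eq:taylor} gives
$\sigma(r)=\frac15-\frac{r^2}{175}+O(r^3)$. By Proposition
\ref{prop:nondeg}, there is exactly one biaxial stationary state for
$D<1/5$, which is stable, and none for $D\ge1/5$. The isotropic state is
unstable for $D<1/5$. For $D\ge1/5$ it is the only remaining candidate, so
it is the global minimizer. Finally $|M_f|^2=D^2r^2\sim7(\frac15-D)$ as
$D\uparrow1/5$. This completes the proof. \qed

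\section{Further Results}\label{S:further}

\subsection{The Role of $v$}

The proof characterizes both transitions by scalar conditions. We have
$D_B=\tau(r_B)$ with $r_B$ given by \eqref{eq:rB}, and statement 3 of
Theorem \ref{main} shows that
\begin{equation}\label{eq:DI}
  D_I=\max_{r>0}\frac{2\log G(r,v)}{r^2}.
\end{equation}
These formulas determine the shape of the phase diagram at its two ends.

\begin{prop}
  As $v\to0$,
  \[
    D_I-\frac15\sim\frac{2v^2}{63},\qquad
    \frac15-D_B\sim\frac{(858\,v)^{2/3}}{175}.
  \]
  As $v\to1$, we have $D_B\sim(1-v^2)/18$.
\end{prop}

\begin{proof}
  The function $x_1$ is continuous, positive and increasing in $r$. So
  \eqref{eq:rB} forces $r_B\to0$ as $v\to0$, and $r_B\to\infty$ as
  $v\to1$.

  Let $v\to0$. Then \eqref{eq:x1} gives $r_B^3\sim858\,v$, and the formula
  for $D_B$ follows from \eqref{eq:tau}. The maximum in \eqref{eq:DI} is
  attained at a point $r<r_B$ with $\tau(r)>1/5$, and by \eqref{eq:tau}
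  such a point satisfies $r=O(v)$. By \eqref{eq:taylor},
  \[
    D_I=\frac15+\max_r\Big(\frac{2vr}{105}-\frac{r^2}{350}\Big)+O(v^3)
    =\frac15+\frac{2v^2}{63}+O(v^3).
  \]

  Let $v\to1$. By Laplace's method, as $r\to\infty$ and $s\to1$ the
  integrals \eqref{eq:Gn} concentrate where $\sum y_k\omega_k^2$ is close
  to $1$. Hence $G'/G\to1$ and $h_2''/h_2\to1$, so $\tau\sim1/r$ and, by
  \eqref{eq:x1}, $x_1\sim r/9$. Then \eqref{eq:rB} gives
  $r_B\sim18/(1-v^2)$.
\end{proof}

\subsection{A Lattice Model in Three Dimensions}

The method of Biskup, Chayes and Crawford \cite{BC,BCC} transfers
information on mean-field minimizers to reflection positive lattice
models. We give a short version of their argument for our case.

Place a molecule with tensor $Q_x=Q_{R_x}$ at each of the $n=(2N)^3$ sites
of the torus $(\mathbb Z/2N\mathbb Z)^3$. For $\varepsilon>0$, let $A$ be
the periodization of $\tanh^3(\varepsilon/2)\,e^{-\varepsilon|x|_1}$,
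which has total mass one. Let $\E$ be the expectation for the Gibbs
measure whose density, with respect to product Haar measure, is
proportional to
\[
  \exp\Big(\frac1{2D}\sum_{x,y}A_{x-y}\langle Q_x,Q_y\rangle\Big).
\]
Write $\bar Q=n^{-1}\sum_xQ_x$ and
$\hat Q_k=n^{-1/2}\sum_xe^{ik\cdot x}Q_x$. These couplings are reflection
positive \cite{BCC}. So the infrared bound \cite{FILS} holds for all
$k\ne0$ in the dual torus:
\begin{equation}\label{eq:IR}
  \E|\hat Q_k|^2\le\frac{5D}{1-\hat A(k)},\qquad
  \hat A(k)=\prod_{i=1}^3\frac{\cosh\varepsilon-1}{\cosh\varepsilon-\cos k_i}.
\end{equation}

\begin{prop}
  Fix $0\le v<1$ and $D>0$. Let $\mathcal M_D$ be the set of order tensors
  of the global minimizers described in Theorem \ref{main}. Then
  \[
    \lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\
    \E\operatorname{dist}(\bar Q,\mathcal M_D)=0 .
  \]
\end{prop}

\begin{proof}
  Let $H$ be the relative entropy of the Gibbs measure with respect to
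  product Haar measure. We use the Gibbs variational principle, with a
  product of copies of a minimizer of $\F$ as trial measure. Together with
  \eqref{eq:IR} it gives
  \[
    \frac Hn-\frac{\E|\bar Q|^2}{2D}
    \le\min\Psi+\frac5{2n}\sum_{k\ne0}\frac{\hat A(k)}{1-\hat A(k)} .
  \]
  Each summand is at most $(\cosh\varepsilon-1)/\sum_i(1-\cos k_i)$. In
  three dimensions the last term is therefore at most $C\varepsilon^2$ for
  $\varepsilon\le1$, uniformly in $N$.

  The continuous function $\phi(M)=|M|^2/D-L(M/D)$ is bounded above by the
  Cram\'er rate function $\sup_W(\langle W,M\rangle-L(W))$. The entropy
  inequality and Varadhan's lemma then give $H/n\ge\E\phi(\bar Q)-o(1)$.
  Since $\phi(M)-|M|^2/(2D)=\Psi(M/D)$, we obtain
  \[
    \limsup_{N\to\infty}\E\,\Psi(\bar Q/D)\le\min\Psi+C\varepsilon^2 .
  \]
  The claim follows because $|\bar Q|\le1$ and $\Psi$ is continuous.
\end{proof}

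In particular, for every $D<D_B$ and every sufficiently small fixed
$\varepsilon$, the lattice model has biaxial long-range order. With
probability close to one, uniformly for large $N$, the three eigenvalues
of $\bar Q$ are separated by a fixed amount. For $D>D_B$ the proposition
shows only that $\bar Q$ is close to the mean-field value.

\section{Conclusion}\label{S:conclusion}

We have proved the sequence of transitions predicted by Freiser, and shown
that the Landau point is the only exception to it. At each temperature
there is at most one biaxial stationary state up to rotation. When it
exists it is the only stable state.

Several questions remain. We have not counted the uniaxial stationary
states with $u=-1$, which are always unstable. For the lattice model, the
infrared bound does not decide whether the biaxial transition is
continuous. Finally, Straley's general interaction involves two order
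tensors. The reduction to two invariants is then lost, and a proof of the
phase diagram computed in \cite{SVD} would need further ideas.

\appendix

\section{Calculations for the Comparison with the Sphere}
\label{S:appendix}

We prove Lemma \ref{lem:sphere}. Write
$\Phi=\beta(5-2\beta)-\Lambda(1-\beta)$.

\paragraph{The case $\Lambda=\Lambda_0(r)$.}
From $Z_0''+4Z_0'/r=Z_0$ we get $r\Lambda'=r^2-3\Lambda-\Lambda^2$. In
terms of $\beta=5+\Lambda-r^2/\Lambda$, this gives
\[
  r\Lambda'=\Lambda(2-\beta),\qquad
  r\beta'=2\Lambda(1-\beta)-\beta(5-\beta).
\]
Also $\Lambda(1-\beta)=r^2(\log Z_0)''>0$, so $\beta<1$. The expansion
$Z_0=1+r^2/10+r^4/280+O(r^6)$ yields
\[
  \Lambda=\frac{r^2}5-\frac{r^4}{175}+O(r^6),\qquad
  \beta=\frac{2r^2}{35}+O(r^4),\qquad
  \Phi=\frac{3r^2}{35}+O(r^4).
\]
Thus $\Phi>0$ for small $r>0$.

Suppose that $\Phi$ has a first positive zero. There
$\beta(5-2\beta)=\Lambda(1-\beta)>0$, so that $0<\beta<1$,
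$\Lambda>2\beta$ and $r\beta'=\beta(5-3\beta)$. Hence
\begin{align*}
  r\Phi'&=(5-4\beta+\Lambda)\,r\beta'-(1-\beta)\,r\Lambda'\\
  &=\beta\big[(5-4\beta+\Lambda)(5-3\beta)-(5-2\beta)(2-\beta)\big]>0,
\end{align*}
since $5-4\beta+\Lambda>5-2\beta$ and $5-3\beta>2-\beta$. This is
impossible at a first zero. So $\Phi>0$ for all $r>0$, and then also
$\beta>0$.

\paragraph{The case $\Lambda>\Lambda_0(r)$.}
At fixed $r$ we have $d\beta/d\Lambda=1+r^2/\Lambda^2\ge1$, so $\beta$
remains positive as $\Lambda$ increases. As long as $\beta\le1$,
\[
  \frac{d\Phi}{d\Lambda}=(5-4\beta+\Lambda)\frac{d\beta}{d\Lambda}-(1-\beta)
  \ge4-3\beta+\Lambda>0,
\]
so $\Phi$ remains positive as well. \qed

\end{document}
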